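\documentclass[prb,preprint,eqsecnum,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\G}{\mathcal{G}}
\newcommand{\br}{\boldsymbol{\rho}}
\begin{document}

\title{Exact density of states in the order parameter theory of the Anderson-Mott transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order parameter theory of the Anderson-Mott transition, previously analyzed to first order in $\epsilon=6-d$, is extended to all orders. Its leading infrared singularities are shown to be those of a scalar Landau equation with a random field. For a real field this yields the random-field Ising exponents to all orders. The field that the theory generates is, however, imaginary. We show that the Landau equation then has exactly one causal solution, for which dimensional reduction holds at any coupling strength. This gives the averaged density of states in closed form in $d=2$. In $d=3$ it is given by the frequency derivative of the lowest eigenvalue of the $PT$-symmetric $-x^4$ oscillator. In both cases it is analytic and strictly positive. Strict positivity is also shown in all higher dimensions, including $d>6$. The vanishing of the order parameter is thus replaced by a crossover.
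\end{abstract}
\maketitle

\section{INTRODUCTION}
\label{sec:I}

A metal-insulator transition to which disorder and electron-electron interactions both contribute is known as an Anderson-Mott transition (AMT) \cite{R}. For noninteracting electrons the averaged density of states (DOS) cannot serve as an order parameter (OP), since Wegner's bounds keep it away from zero and infinity \cite{Wegner}. An early OP theory of localization \cite{HL} conflicted with these bounds. They do not apply to interacting electrons, so one may hope for a Landau theory of the AMT that is based on the DOS.

Belitz and Kirkpatrick (BK) derived such a theory from the nonlinear $\sigma$-model \cite{Letters,BK}. They found that renormalization generates a random-field (RF) term, that the upper critical dimension is six, and that to first order in $\epsilon=6-d$ the exponents are those of the RF Ising model. They later used the phenomenology of RF magnets to propose activated scaling in $d=3$ \cite{glass}. Other work has turned to the typical DOS, within dynamical mean-field theory \cite{DK}. To our knowledge the BK theory has not been carried beyond first order in $\epsilon$, and its RF fluctuations have not been calculated in $d=3$.

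In this paper we do both. We first reduce the theory, to all orders, to a scalar equation with a random field. We then find that the generated RF term has the sign opposite to that given in Ref.~\cite{BK}. The equation to be solved is therefore
\begin{equation}
-\nabla^2\phi+r\phi+u\phi^3=\omega+ih({\bf x}),\qquad
\{h({\bf x})h({\bf y})\}=4\pi\lambda\,\delta({\bf x}-{\bf y}).
\label{eq:main}
\end{equation}
Here $h$ is real and Gaussian with zero mean, braces denote the disorder average, and $u,\lambda>0$. The mean-field metal is at $r<0$, and $\omega$ is the Matsubara frequency, continued to $\re\omega>0$. The averaged OP and the DOS at energy $\Omega$ are
\begin{equation}
\Phi(r,\omega)=\{\phi({\bf x})\},\qquad N(r,\Omega)=\re\Phi(r,-i\Omega+0).
\end{equation}

Our results for Eq.~(\ref{eq:main}) hold for all $r$, $u$ and $\lambda$. There is exactly one solution with a positive local DOS. In $d=3$ it satisfies
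\begin{equation}
\Phi=\frac{\partial E_0}{\partial\omega},\qquad
H=-\frac{\lambda^2}{2}\frac{d^2}{d\psi^2}+\frac r2\psi^2-\frac u4\psi^4+i\omega\psi ,
\label{eq:result}
\end{equation}
where $E_0$ is the eigenvalue of $H$ with the smallest real part, and the eigenfunctions are required to decay along $\arg\psi=-\pi/6$ and $-5\pi/6$. This is the $PT$-symmetric oscillator of Bender and Boettcher \cite{BB}. In $d=2$, $\Phi$ is a ratio of two ordinary integrals. In both cases $N$ is analytic and strictly positive. In higher dimensions, with a lattice cutoff in $d-2$ directions, $N$ obeys upper and lower bounds of Wegner's type.

Our main tool is the dimensional reduction of Refs.~\cite{AIM,PS}. It fails for RF magnets in $d=3$ \cite{Imbrie}, but it has been established for stochastic equations with convex potentials \cite{KLP}, for branched polymers, whose field theory also involves an imaginary random field \cite{BI}, and for the lowest Landau level \cite{LLL}. An equation similar to Eq.~(\ref{eq:main}) describes the gap edge of disordered superconductors. There the tail of the DOS has been found by instanton methods, with an instanton that solves a $(d-2)$-dimensional equation \cite{LO}. The new element here is that causality takes over the role of convexity. It makes the solution unique even for $r<0$, and it fixes the boundary conditions of the reduced problem.

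The paper is organized as follows. In Sec.~\ref{sec:II} we derive the scalar equation. In Sec.~\ref{sec:III} we give the $\epsilon$-expansion and determine the sign of the RF term. In Sec.~\ref{sec:IV} we establish uniqueness, dimensional reduction, and the bounds on the DOS. Section~\ref{sec:V} contains the solutions in $d=2$ and $d=3$, and Sec.~\ref{sec:VI} discusses their implications and limits. Technical arguments are given in two appendices.

\section{FORMALISM}
\label{sec:II}

\subsection{The Model}

We start from Eq.~(2.13) of Ref.~\cite{BK}, supplemented by the RF term in their Eq.~(4.5a). In the particle-hole channel the OP is equivalent to a Hermitian matrix $Q_{ab}$, where $a$ comprises a frequency, a replica, and a spin label. It consists of two blocks, for positive and negative frequencies, which play symmetric roles. After positive constants are absorbed, the positive block has the weight $e^S$ with
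\begin{equation}
S=-\int d{\bf x}\,\tr\Bigl[\tfrac12(\nabla Q)^2+\tfrac r2Q^2+\tfrac u4Q^4-\hat\omega Q\Bigr]
+\frac\Delta2\int d{\bf x}\,(\tr Q)^2+S' .
\label{eq:S}
\end{equation}
Here $\hat\omega$ is the diagonal matrix of Matsubara frequencies. $S'$ collects the quartic terms with more than one trace, including those that couple the two blocks. The OP is $\Phi(\omega_n)=\langle Q_{aa}\rangle$ in the replica limit. As in the renormalization group analysis of BK, we treat $r$ and $u$ as local constants and omit the explicit interaction terms, which they found to be irrelevant. We leave the sign of $\Delta$ open for now.

\subsection{Reduction to a Scalar Equation}
\label{sec:IIB}

In the replica limit the propagator is
\begin{equation}
\langle Q_{ab}({\bf k})Q_{cd}(-{\bf k})\rangle=\frac{\delta_{ad}\delta_{bc}}{k^2+r}+\frac{\Delta\,\delta_{ab}\delta_{cd}}{(k^2+r)^2}.
\label{eq:prop}
\end{equation}
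We call the second term a $\Delta$-line. Expanding about a diagonal saddle point changes the masses, but not this index structure.

Consider a graph for $\langle Q_{aa}\rangle$ with $L$ loops and $n_\Delta$ $\Delta$-lines. Cut every $\Delta$-line, and split every vertex with $k$ traces into its $k$ factors. Any piece that is now detached from the external point contains a free replica sum, and so vanishes. A nonvanishing graph therefore stays connected, which requires
\begin{equation}
n_\Delta+\sum_{\rm vertices}(k-1)\le L .
\label{eq:count}
\end{equation}

We count all quartic couplings as $O(u)$, and rescale $Q$ and $\hat\omega$ by $u^{-1/2}$. The graph is then proportional to $u^{L-n_\Delta}(u\Delta)^{n_\Delta}$. At a length scale $\xi$ the dimensionless couplings are $u\xi^{4-d}$ and $u\Delta\xi^{6-d}$. Apart from short-distance contributions, which shift $r$, $u$ and $\Delta$, a graph with $n_\Delta<L$ is thus smaller than the leading ones of the same order by $(|\Delta|\xi^2)^{n_\Delta-L}$.

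By Eq.~(\ref{eq:count}) the leading graphs, $n_\Delta=L$, contain no vertex from $S'$, and they become trees when their $\Delta$-lines are cut. These trees form the iterative solution of
\[
-\nabla^2Q+rQ+uQ^3=\hat\omega+\tilde h({\bf x})\,{\bf 1},
\]
where $\tilde h$ is white noise of variance $\Delta$. The right-hand side is diagonal, and hence so is $Q$. Each diagonal element obeys
\begin{equation}
-\nabla^2\phi+r\phi+u\phi^3=\omega_n+\tilde h({\bf x}).
\label{eq:scalar}
\end{equation}
Equation~(\ref{eq:scalar}) thus gives the leading singularities at every order of perturbation theory. It does not depend on the number of spin components, and it does not couple different frequencies.

\section{RENORMALIZATION, AND THE SIGN OF THE RANDOM FIELD}
\label{sec:III}

\subsection{The $\epsilon$-Expansion to All Orders}

The perturbation series of Eq.~(\ref{eq:scalar}) agrees term by term with that of the pure one-component $\phi^4$ theory in $d-2$ dimensions at temperature $\Delta/4\pi$ \cite{AIM,PS}. This holds for either sign of $\Delta$. We can therefore take over the known renormalization group functions \cite{KP}. With $g=3u\Delta/32\pi^3$, and $e^l$ the length rescaling factor,
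\begin{equation}
\frac{dg}{dl}=\epsilon g-3g^2+\frac{17}{3}g^3+O(g^4).
\label{eq:flow}
\end{equation}
For $\Delta>0$ the flow reaches the Wilson-Fisher fixed point, and
\begin{align}
\nu&=\frac12+\frac{\epsilon}{12}+\frac{7\epsilon^2}{162}+\Bigl(\frac{1783}{69984}-\frac{\zeta(3)}{27}\Bigr)\epsilon^3+\ldots,\nonumber\\
\eta&=\frac{\epsilon^2}{54}+\frac{109\,\epsilon^3}{5832}+\ldots .
\label{eq:exp}
\end{align}
All further terms are also those of the Ising model in $4-\epsilon$ dimensions. The hyperscaling violation exponent is $\theta=2$ to all orders, as BK anticipated. Since $\omega_n$ enters only as the conjugate field, $z=(d-\eta)/2$ to all orders as well. To first order in $\epsilon$ these are the exponents of Ref.~\cite{BK}.

\subsection{The Sign of $\Delta$}

The bare value of $\Delta$ is zero. Let us write $Q=Q^<+Q^>$ and integrate out the fast part $Q^>$, with $I=\int_{{\bf k},>}(k^2+r)^{-1}>0$. There are six ways to choose two factors $Q^>$ in $\tr Q^4$. In four of them the factors are adjacent, and the result vanishes in the replica limit. The other two each give
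\[
Q^<_{ab}\,Q^<_{cd}\,\langle Q^>_{bc}Q^>_{da}\rangle=I\,(\tr Q^<)^2 .
\]
The change in $S$ is $-(uI/2)\int(\tr Q^<)^2$, so that
\begin{equation}
\Delta=-uI<0 .
\label{eq:sign}
\end{equation}

The same sign results in the conventions of Ref.~\cite{BK}. If their propagator (4.6a) is inserted in their vertex (4.2), the eight basis matrices $B=\tau_r\otimes s_i$ enter through $\sum_BBAB^\dagger=2\,(\tr A){\bf 1}$, where $A$ is the sum of the diagonal $4\times4$ blocks of $Q^<$. This gives the coefficient $-u/8G$, whereas their Eq.~(4.4) has $+u/8G$.

There are two physical reasons to expect this sign. First, a random potential $U({\bf x})$ enters the electron Green function as $i\omega_n-U=i(\omega_n+iU)$. Since $\omega_n$ is the real field conjugate to $Q$, the potential is an imaginary field. Second, $\re\phi({\bf x})$ is the local DOS. For real $\tilde h$, $r>0$ and $\omega\to0$, it would be distributed symmetrically about zero, which is impossible for a nonnegative quantity that fluctuates.

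Hence $g<0$. For $d\le6$, Eq.~(\ref{eq:flow}) then drives $g$ to strong coupling, away from the fixed point that yields Eq.~(\ref{eq:exp}). Writing $\Delta=-4\pi\lambda$ and $\tilde h=ih$, we arrive at Eq.~(\ref{eq:main}).

The runaway flow does not invalidate Sec.~\ref{sec:IIB}. With a cutoff $\Lambda$ we have $|\Delta|\sim u\Lambda^{d-2}$, and $|g|$ reaches unity at $\xi_0\sim(u|\Delta|)^{-1/(6-d)}$. At this scale the omitted graphs have the relative size
\begin{equation}
(|\Delta|\xi_0^2)^{-1}\sim(u\Lambda^{d-4})^{(d-2)/(6-d)} ,
\label{eq:small}
\end{equation}
which is small at weak bare coupling for $2<d<6$. What is needed is a solution of Eq.~(\ref{eq:main}) for all values of $g$.

\section{THE CAUSAL SOLUTION}
\label{sec:IV}

From here on we work with Eq.~(\ref{eq:main}) and make no further approximations. We write ${\bf x}=(\br,s)$ with $\br\in\mathbb R^2$. For $d=2$ there is no $s$, and for $d=3$ it is a real variable. For $d\ge4$ a cutoff is required. We then take $s\in\mathbb Z^{d-2}$, with the lattice Laplacian and a Kronecker delta in these directions.

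Two generalizations will be useful. We allow $\omega$ to be a bounded function of $s$, with $\re\omega(s)\ge\omega_0>0$. In $d=3$ we also consider the half-space $s>0$, with the boundary condition $\phi(\br,0)=w$, $\re w>0$. We define
\begin{equation}
V_0(\phi)=\tfrac r2\phi^2+\tfrac u4\phi^4,\qquad V(\phi)=V_0(\phi)-\omega\phi .
\end{equation}

\subsection{Uniqueness}
\label{sec:IVA}

We call a solution \emph{causal} if it is continuous, grows at most like a power of $|{\bf x}|$, and has $\re\phi>0$ everywhere. Positivity is known to select a unique solution of self-consistent resolvent equations \cite{HRS}. The following argument shows that it does so here.

Let $\phi=a+ib$. The noise drops out of the real part of Eq.~(\ref{eq:main}), which reads
\begin{equation}
(-\nabla^2+W)\,a=\re\omega,\qquad W=r+u(a^2-3b^2).
\label{eq:a}
\end{equation}
Since $a>0$, an integration by parts gives, for any $f$ that vanishes on the boundary,
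\begin{equation}
\int\bigl(|\nabla f|^2+W|f|^2\bigr)=\int\Bigl(a^2|\nabla(f/a)|^2+\frac{\re\omega}{a}|f|^2\Bigr)\ge\int\frac{\omega_0}{a}|f|^2 .
\label{eq:gs}
\end{equation}
On the lattice the same holds with $a^2$ replaced by $a_sa_{s'}$ on each bond.

The difference of two causal solutions is annihilated by $-\nabla^2+\mathcal U$, where $\mathcal U=r+u(\phi_1^2+\phi_1\phi_2+\phi_2^2)$. Elementary algebra gives
\begin{equation}
\re\mathcal U=\tfrac12(W_1+W_2)+\tfrac u2\bigl[(a_1+a_2)^2+(b_1-b_2)^2\bigr].
\end{equation}
We apply Eq.~(\ref{eq:gs}) to both solutions. With $A=(a_1+a_2)/2$ we have $(a_1^{-1}+a_2^{-1})/2\ge1/A$, and $\omega_0/A+2uA^2\ge\mu^2$ with $\mu^2=3(u\omega_0^2/2)^{1/3}$. Therefore
\begin{equation}
\re\int f^*(-\nabla^2+\mathcal U)f\ \ge\ \mu^2\int|f|^2 .
\label{eq:gap}
\end{equation}
This gap depends neither on $r$ nor on the disorder. For $\phi_1=\phi_2$ it shows that the Green function $\G=(-\nabla^2+V''(\phi))^{-1}$ exists. In Appendix~\ref{app:A} we derive the following consequences.

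(i) With probability one there is exactly one causal solution. It is continuous in $r$ and holomorphic in $\omega$ and $w$, and
\[
\frac{\delta\phi({\bf x})}{\delta\omega({\bf y})}=-i\,\frac{\delta\phi({\bf x})}{\delta h({\bf y})}=\G({\bf x},{\bf y}).
\]
The kernel $\G$ is symmetric and has the free short-distance singularity. All of its disorder moments decay exponentially with distance.

(ii) All moments of $\phi$ are finite, and $\{|\phi({\bf x})-\phi({\bf y})|^n\}\le C_n|{\bf x}-{\bf y}|^{n/2}$. These bounds are uniform for $r$, $\omega$ and $w$ in bounded sets, even as $\omega_0\to0$.

(iii) A boundary, or a change of $\omega(s)$, at a distance $R$ changes local averages by $O(e^{-\kappa R})$, for some $\kappa>0$.

\subsection{Dimensional Reduction}
\label{sec:IVB}

We now derive the Ward identity that underlies the argument of Parisi and Sourlas \cite{PS}. Neither Grassmann fields nor perturbation theory are needed.

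Let $F$ be a polynomial in the fields $\phi({\bf x}_j)$ at points ${\bf x}_j=(0,s_j)$, and let $F_j=\partial F/\partial\phi({\bf x}_j)$. We temporarily smooth the noise, so that it has a smooth even covariance $K({\bf y}-{\bf y}')$. Differentiating Eq.~(\ref{eq:main}) gives $\nabla_{\!\rho}\phi=i\G\nabla_{\!\rho}h$. A Gaussian integration by parts then yields
\begin{equation}
\{F\,\nabla_{\!\rho}\phi({\bf x})\}=\int d{\bf y}\,d{\bf y}'\,\nabla_{\!\rho}K({\bf y}-{\bf y}')
\Bigl\{\frac{\delta\phi({\bf x})}{\delta h({\bf y})}\frac{\delta F}{\delta h({\bf y}')}
+F\frac{\delta^2\phi({\bf x})}{\delta h({\bf y})\delta h({\bf y}')}\Bigr\}.
\label{eq:ibp}
\end{equation}
The integrals converge absolutely by (i) and (ii). The last term vanishes, since $\nabla_{\!\rho}K$ is antisymmetric in ${\bf y}$ and ${\bf y}'$ while the second derivative is symmetric.

When the smoothing is removed, the remaining term becomes $-4\pi\lambda\sum_j\{F_j\,(\G\nabla_{\!\rho}\G)({\bf x},{\bf x}_j)\}$. Here $\G\nabla_{\!\rho}\G$ is an operator product. From $[\G^{-1},\br]=-2\nabla_{\!\rho}$ we have $[\br,\G]=-2\,\G\nabla_{\!\rho}\G$, and hence
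\begin{equation}
\nabla_{\!\rho}\{F\phi({\bf x})\}=2\pi\lambda\,\br\,\sum_j\{F_j\,\G({\bf x},{\bf x}_j)\}.
\label{eq:ward}
\end{equation}

We integrate the sum on the right over the $\br$-plane at fixed $s$. By (i) the result is $\delta\{F\}/\delta\omega(s)$. By Eq.~(\ref{eq:ward}), the integrand in polar coordinates is a total radial derivative. White noise is mixing under translations, so $\{F\phi\}\to\{F\}\{\phi\}$ as $\rho\to\infty$. With the notation $\{A;B\}=\{AB\}-\{A\}\{B\}$ we obtain
\begin{equation}
\frac{\delta\{F\}}{\delta\omega(s)}=-\frac1\lambda\,\{F;\phi(0,s)\}.
\label{eq:fdt}
\end{equation}
This is the fluctuation-response relation of a pure $(d-2)$-dimensional system at the negative temperature $-\lambda$. From now on all fields are taken at $\br=0$.

\subsection{Bounds on the Density of States}
\label{sec:IVC}

We consider $d=2$, or $d\ge4$ with the lattice cutoff. The average of Eq.~(\ref{eq:main}) is $\{V'(\phi_s)-(\nabla_s^2\phi)_s\}=0$, for any $\omega(s)$. According to Eq.~(\ref{eq:fdt}), the operator $\{\phi_s\}-\lambda\,\partial/\partial\omega(s)$ inserts a factor $\phi_s$ into an average. It also acts on the explicit $\omega$ in $V'$. Applying it $n$ times gives
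\begin{equation}
\bigl\{[V'(\phi_s)-(\nabla_s^2\phi)_s]\,\phi_s^n\bigr\}+\lambda n\,\{\phi_s^{n-1}\}=0 .
\label{eq:SD}
\end{equation}

Now let $\omega$ be uniform, and suppose that $\re\Phi\to0$ along a bounded sequence of parameters $(r,\omega)$. By (ii) there is a subsequence along which the parameters converge, and the joint distribution of $\phi_s$ and its neighbors converges with all its moments. Since $\re\phi>0$, the limiting field is $\phi=i\psi$ with $\psi$ real. Equation~(\ref{eq:SD}) with $n=0$ shows that the limiting frequency is imaginary, $\omega=-i\Omega$. With $M_n=\{\psi_s^n\}$ the equation becomes
\begin{equation}
uM_{n+3}+\lambda nM_{n-1}=(r+2d-4)M_{n+1}-\sum_{s'}\{\psi_{s'}\psi_s^n\}+\Omega M_n ,
\label{eq:mom}
\end{equation}
where $s'$ runs over the $2d-4$ neighbors of $s$.

Let $n$ be odd. By translational invariance and H\"older's inequality, $|\{\psi_{s'}\psi_s^n\}|\le M_{n+1}$. We also have $2|M_n|\le M_{n-1}+M_{n+1}$ and $M_{n+1}^2\le M_{n-1}M_{n+3}$. For $\lambda n>|\Omega|/2$ it follows that
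\begin{equation}
2\sqrt{u\,(\lambda n-|\Omega|/2)}\;M_{n+1}\le\bigl(|r|+4d-8+|\Omega|/2\bigr)M_{n+1}.
\end{equation}
For large $n$ this forces $\psi=0$. But then Eq.~(\ref{eq:mom}) with $n=1$ gives $\lambda=0$, which is a contradiction.

Combining this with (ii), we conclude that on every bounded set of $r$ and $\Omega$
\begin{equation}
0<c_1\le N(r,\Omega)\le c_2<\infty .
\label{eq:bounds}
\end{equation}
This includes $d>6$, where the Gaussian fixed point is stable in perturbation theory.

\section{EXACT DENSITY OF STATES}
\label{sec:V}

\subsection{Two Dimensions}

Define $Z(\omega)$ by $\Phi=-\lambda\,d\ln Z/d\omega$. Equation~(\ref{eq:fdt}) gives $Z\{\phi^n\}=(-\lambda\,d/d\omega)^nZ$, and the averaged Landau equation becomes
\begin{equation}
u\lambda^3Z'''+r\lambda Z'+\omega Z=0 .
\label{eq:ode}
\end{equation}
For $\omega\to+\infty$ there are three independent solutions, with $\ln Z\simeq-3\vartheta\omega^{4/3}/4\lambda u^{1/3}$ and $\vartheta^3=1$. Every nontrivial combination of the two with $\vartheta\ne1$ is unbounded. Causality implies $\re\Phi>0$, so $|Z|$ decreases along the real axis. This determines $Z$ up to a factor.

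Let $\mathcal C$ run from $\infty e^{-i\pi/4}$ to $\infty e^{i\pi/4}$ within the right half-plane. The integral $\int_{\mathcal C}d\phi\,e^{V/\lambda}$ solves Eq.~(\ref{eq:ode}) and is bounded for $\omega>0$. Therefore
\begin{equation}
\Phi(r,\omega)=\frac{\int_{\mathcal C}d\phi\ \phi\,e^{V(\phi)/\lambda}}{\int_{\mathcal C}d\phi\ e^{V(\phi)/\lambda}} .
\label{eq:d2}
\end{equation}
These are the integrals of the zero-dimensional $-\phi^4$ theory \cite{BMS}. The denominator is entire in $r$ and $\omega$. For real $r$ it has no zeros in $\re\omega\ge0$, because $\Phi$ is bounded by (ii). Hence $N$ is real analytic in $r$ and $\Omega$.

At the Fermi level the substitution $t=\phi^2\sqrt{u/2\lambda}$ leads to a parabolic cylinder function,
\begin{equation}
N(r,0)=\Bigl(\frac{2\lambda}{u}\Bigr)^{1/4}\frac{e^{-y^2/4}}{D_{-1/2}(y)},\qquad y=\frac{-r}{\sqrt{2u\lambda}} .
\end{equation}
For $r\to-\infty$ this gives $\sqrt{|r|/u}\,(1+3u\lambda/4r^2+\ldots)$, in agreement with a one-loop calculation. For $r\to+\infty$ it gives $\sqrt{r/2u}\,\exp(-r^2/4u\lambda)$.

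\subsection{Three Dimensions: The Schr\"odinger Equation}

In $d=3$ the reduced system is one-dimensional. We derive its Schr\"odinger equation from a conservation law, which we evaluate at the boundary of the half-space.

Let $m(s)=\{\phi(s)\}$. The average of Eq.~(\ref{eq:main}) is
\begin{equation}
m''(s)=\{V'(\phi(s))\}.
\label{eq:m}
\end{equation}
We differentiate this with respect to $\omega(s')$ and use Eq.~(\ref{eq:fdt}) on both sides. For the symmetric function $\Gamma(s,s')=\{\phi(s)\phi(s')\}-\lambda|s-s'|/2$ the result is
\begin{equation}
\partial_s^2\,\Gamma(s,s')=\{V'(\phi(s))\,\phi(s')\},
\label{eq:Gamma}
\end{equation}
with a continuous right-hand side.

The field is not differentiable, so we introduce running averages $\bar f(s)=\ell^{-1}\int_s^{s+\ell}f$. Average $\Gamma$ over both arguments, differentiate once with respect to each, and put $s'=s$. This gives $P(s)=\{(\bar\phi')^2\}+\lambda/\ell$. Equation~(\ref{eq:Gamma}) and the symmetry of $\Gamma$ imply
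\begin{equation}
P'(s)=2\,\bigl\{\overline{V'(\phi)}\ \bar\phi'\bigr\}.
\end{equation}
If $V_0'(\phi)$ is expanded about $\bar\phi$, the linear term drops out of the running average. By (ii) we thus have $\overline{V_0'(\phi)}=V_0'(\bar\phi)+O(\ell)$ and $\bar\phi'=O(\ell^{-1/2})$, in every moment. The quantity
\begin{equation}
E_\ell(s)=\tfrac12P(s)-\{V_0(\bar\phi)\}+\bar\omega\,\bar m
\end{equation}
therefore obeys, uniformly in $s$,
\begin{equation}
E_\ell'(s)=\bar\omega'(s)\,\bar m(s)+O(\ell^{1/2}).
\label{eq:cons}
\end{equation}

We now evaluate $E_\ell(0)$ in the half-space, for constant $\omega$. Let $p(w)=-m'(0)$. It is holomorphic for $\re w>0$, and Eq.~(\ref{eq:m}) gives
\begin{equation}
m(s)=w-p\,s+O(s^2),\qquad \partial_wm(s)=1-p's+O(s^2).
\label{eq:small-s}
\end{equation}
We also need the response function
\[
\chi(s,s')=\frac{\delta m(s)}{\delta\omega(s')}=-\frac1\lambda\{\phi(s);\phi(s')\}.
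\]
The function $\Theta(s)=\min(s/s',1)$ satisfies $-\Theta''=\delta(s-s')/s'$, so $\chi(s,s')/s'=\{\Theta-\G V''\Theta\}$. As $s'\to0$ this tends to $\{1-\G V''\}=\partial_wm(s)$. For $0<s'<s=\ell$, Eq.~(\ref{eq:Gamma}) and (ii) give
\[
\partial_{s'}^2\chi=-\lambda^{-1}\{V'(\phi(s'));\phi(\ell)\}=O(\ell).
\]
Hence $\chi(\ell,\ell)=\ell-p'\ell^2+O(\ell^3)$. Since $\bar\phi'(0)=(\phi(\ell)-w)/\ell$, we find
\begin{equation}
P(0)=\frac{(m(\ell)-w)^2-\lambda\chi(\ell,\ell)+\lambda\ell}{\ell^2}=p^2+\lambda p'+O(\ell).
\end{equation}

By (iii), $E_\ell(s)$ differs from its value in the full space by $O(\ell^{-2}e^{-\kappa s})$. We integrate Eq.~(\ref{eq:cons}) from $0$ to $s=\ell^{-1/4}$ and let $\ell\to0$. This shows that the full-space value has a limit $E(r,\omega)$, which of course does not depend on $w$, and that
\begin{equation}
\lambda p'+p^2=2\,[V(w)+E].
\label{eq:ric}
\end{equation}

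The same steps apply in the full space if $\omega(s)$ changes smoothly from $\omega_1$ to $\omega_2$ on a unit interval. They give $E(\omega_2)-E(\omega_1)=\int ds\,\omega'(s)\,m(s)$. For $\omega_2\to\omega_1$ we obtain
\begin{equation}
\partial E/\partial\omega=\Phi .
\label{eq:FH}
\end{equation}

Finally, we put $p=\lambda\Psi'/\Psi$. Equation~(\ref{eq:ric}) becomes
\begin{equation}
\tfrac12\lambda^2\Psi''-V(w)\Psi=E\Psi ,
\label{eq:schr}
\end{equation}
which for $w=i\psi$ is $H\Psi=E\Psi$, with $H$ from Eq.~(\ref{eq:result}).

\subsection{Three Dimensions: The Boundary Conditions}
\label{sec:VC}

Two properties of $\Psi$ follow from causality. First, $\Psi$ has no zeros for $\re w>0$, because $p$ is holomorphic there. Second, $w\mapsto m(s)$ maps the right half-plane into itself. The Schwarz-Pick lemma gives $|\partial_wm|\le\re m/\re w$, and with Eq.~(\ref{eq:small-s}) we obtain, for $s\to0$,
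\begin{equation}
\re p\ \le\ \re w\ \re p' .
\label{eq:pick}
\end{equation}

We use the standard asymptotic theory of Eq.~(\ref{eq:schr}) \cite{Sibuya}. In each sector $S_k$, defined by $|\arg w-k\pi/3|<\pi/6$, there is a decaying solution $\Psi_k$. It is unique up to a factor, and can be chosen entire in $w$, $E$, $r$ and $\omega$. Its asymptotic expansion holds for $|\arg w-k\pi/3|<\pi/2$, and may be differentiated with respect to $w$ and the parameters. With $c=\sqrt{u/2}$, the solution $\Psi_0$ has $p\simeq-cw^2$, while $\Psi_{\pm1}$ have
\begin{equation}
p=cw^2+\frac{r}{2c}-\frac{\lambda+\omega/c}{w}+\frac{E-r^2/8c^2}{cw^2}+O(w^{-3}).
\label{eq:asym}
\end{equation}
A solution that decays in neither of two adjacent sectors has infinitely many zeros, whose arguments approach that of the common boundary.

The boundaries $\arg w=\pm\pi/6$ lie in the zero-free half-plane. Therefore $\Psi$ decays either in $S_0$, or in both $S_1$ and $S_{-1}$. In the first case Eq.~(\ref{eq:pick}) would read $-cw^2\lesssim-2cw^2$ for large real $w$, which is false. Hence $\Psi$ decays along $\arg w=\pm\pi/3$, and $E$ is an eigenvalue of $H$ with the boundary conditions stated in Sec.~\ref{sec:I}.

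In Appendix~\ref{app:B} we show that every other eigenvalue has a larger real part, so $E=E_0$. We also show there that $E_0$ is analytic for all real $r$ and $\re\omega\ge0$, and that $\re\partial_\omega E_0>0$ on the imaginary axis. Together with Eq.~(\ref{eq:FH}) this establishes Eq.~(\ref{eq:result}). Rescaling $\psi$, we can write the result as
\begin{equation}
N(r,\Omega)=\Bigl(\frac{\lambda^2}{u}\Bigr)^{1/6}\,\mathcal F\Bigl(\frac{r}{(u\lambda)^{2/3}},\ \frac{\Omega}{\lambda\sqrt u}\Bigr).
\label{eq:scal}
\end{equation}
Here $\mathcal F$ is the DOS computed from Eq.~(\ref{eq:result}) with $u=\lambda=1$. It is real analytic and strictly positive on the whole plane.

The limiting behavior can be found by the usual semiclassical methods. For $r\to-\infty$ the harmonic approximation to $E_0$ gives
\begin{equation}
N(r,0)\simeq\sqrt{|r|/u}\ \Bigl[1+\frac{3u\lambda}{2\,(2|r|)^{3/2}}\Bigr],
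\end{equation}
which again agrees with a one-loop calculation from Eq.~(\ref{eq:main}). For $r\to+\infty$ we can use the known one-point function of the $-x^4$ oscillator \cite{BMY}, which gives $\ln N(r,0)\simeq-4r^{3/2}/3u\lambda$. This tail vanishes to all orders in perturbation theory.

\section{DISCUSSION}
\label{sec:VI}

Our results confirm two central conclusions of BK. RF fluctuations dominate over quantum fluctuations, and they become relevant below six dimensions. For a real random field the equivalence with the RF Ising model extends to all orders in $\epsilon$. The field that the theory generates is imaginary, however, and this changes the outcome. The averaged DOS that follows from Eq.~(\ref{eq:main}) does not vanish for any $r$, in any dimension $d\ge2$. The RF scaling laws of Refs.~\cite{BK,glass}, including the modification of Wegner's scaling law, presuppose a critical point at which it does vanish. They therefore do not follow from the action (\ref{eq:S}) at weak coupling.

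The mean-field singularity is instead rounded, in $d=3$ over a range $|r|\sim(u\lambda)^{2/3}$. This resembles the avoided transition of disordered Dirac semimetals \cite{NHS}. In a system to which the theory applies, tunneling spectra near the apparent transition should collapse onto the function $\mathcal F$ in Eq.~(\ref{eq:scal}), with three adjustable scale factors.

It is also clear why dimensional reduction works here although it fails for RF magnets in low dimensions \cite{Imbrie,Rychkov}. For a real field the Landau equation can have many solutions. For an imaginary field, Eq.~(\ref{eq:gap}) allows only one causal solution, and its stability operator is invertible in every sample.

Several limitations should be kept in mind. The step from the matrix action to Eq.~(\ref{eq:main}) holds order by order in perturbation theory, with corrections controlled by Eq.~(\ref{eq:small}). Only the subsequent analysis is nonperturbative. BK derived the local form of the action for $d>4$. In lower dimensions the diffusive modes add nonanalytic terms, which produce the Coulomb anomaly and are not included here. Our solutions in $d=2$ and $d=3$ thus refer to the local theory in those dimensions. For $d\ge4$ we have shown Eq.~(\ref{eq:bounds}), but not analyticity.

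Finally, we have not calculated the conductivity. Our results leave room for a metal-insulator transition with an uncritical averaged DOS, and they say nothing about the Coulomb gap that long-ranged interactions produce. Transport involves products of $\phi$ and $\phi^*$, to which Eq.~(\ref{eq:fdt}) does not apply, and requires further work.

\appendix

\section{ESTIMATES FOR THE CAUSAL SOLUTION}
\label{app:A}

Here we derive properties (i)--(iii) of Sec.~\ref{sec:IVA}. There are at most three continuous directions, so the Sobolev embeddings $H^1\subset L^6$ and $H^2\subset C^{1/2}$ hold locally. Lattice directions change only the constants.

Let $\gamma=e^{-\kappa|{\bf x}-{\bf x}_0|}$, and let $\|\cdot\|$ be the $L^2$ norm. For $f$ vanishing on the boundary,
\begin{equation}
\re\int\gamma^2f^*(-\nabla^2f)=\|\nabla(\gamma f)\|^2-\kappa^2\|\gamma f\|^2 .
\label{eq:A1}
\end{equation}
For small enough $\kappa$, Eq.~(\ref{eq:gap}) then gives
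\begin{equation}
\|\gamma f\|\le2\mu^{-2}\,\|\gamma\,(-\nabla^2+\mathcal U)f\| .
\label{eq:A2}
\end{equation}
Applied to the difference of two causal solutions, this proves uniqueness.

Next we bound the solution. Let $X=(1-\nabla^2)^{-1}h$, with $X=0$ at $s=0$ in the half-space. This is a continuous Gaussian field that obeys the bounds in (ii), and whose local suprema have finite moments. We write $\phi=Y+v$ with $Y=w+iX$, taking $w=1$ in the full space. Then
\begin{equation}
-\nabla^2v+(r+u\phi^2)\,v=\omega+iX-(r+u\phi^2)\,Y .
\label{eq:A3}
\end{equation}
We first consider this equation in a finite box, with $v=0$ on its surface.

Multiply by $\gamma^2v^*$, now with $\kappa=1$, integrate, and take the real part. On the left we use Eq.~(\ref{eq:A1}) and
\begin{equation}
\re(r+u\phi^2)=\tfrac12W+\tfrac12\bigl(r+u|\phi|^2\bigr).
\end{equation}
By Eq.~(\ref{eq:gs}), the term $W/2$ and one half of the gradient term have a nonnegative sum, and can be dropped. (This use of a stability inequality is familiar from the theory of stable solutions \cite{Farina}.) Since $|v|^2/2-|Y|^2\le|\phi|^2\le2|v|^2+2|Y|^2$, Young's inequality gives
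\begin{equation}
\int\gamma^2\bigl(|\nabla v|^2+|v|^4\bigr)\le C\int\gamma^2\,(1+X^4).
\label{eq:A5}
\end{equation}
The constant depends only on $d$, $u$, and upper bounds for $|r|$, $|\omega|$ and $|w|$.

It follows that $\phi^3$ is locally square integrable. Elliptic regularity for Eq.~(\ref{eq:A3}) then bounds the local $H^2$ norm of $v$ by a polynomial in weighted norms of $X$. Hence $v$ is H\"older continuous with exponent $1/2$, with a H\"older norm that has finite moments. This gives (ii).

For existence, choose a real $w_*>0$ so large that $\omega_*=rw_*+uw_*^3>0$. For the data $(X,\omega,w)=(0,\omega_*,w_*)$ the constant $w_*$ is a causal solution in the box. We deform these data linearly into the actual ones. The set of data along this path that admit a causal solution is open, by Eq.~(\ref{eq:gap}) and the implicit function theorem. It is also closed. Indeed, the $H^2$ bound provides a limiting solution with $a\ge0$, and the strong maximum principle for Eq.~(\ref{eq:a}) gives $a>0$. A causal solution therefore exists in every box.

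The same compactness argument yields a solution in infinite volume. It grows more slowly than any power, because $X$ does. By uniqueness it is the limit of the whole sequence of box solutions. These are holomorphic in $\omega$ and $w$ and locally bounded, so the limit is holomorphic as well.

The remaining statements follow from Eq.~(\ref{eq:A2}), with local elliptic regularity and (ii) converting $L^2$ bounds into pointwise bounds on moments. Applied to differences and difference quotients, Eq.~(\ref{eq:A2}) gives the continuity in $r$ and the derivatives in (i). With $\G_0=(1-\nabla^2)^{-1}$ we have
\[
\G-\G_0=-\G\,(V''-1)\,\G_0 .
\]
Since $\G_0(\cdot,{\bf y})$ is square integrable and decays exponentially, $\G-\G_0$ is continuous and decays exponentially. For (iii) we apply Eq.~(\ref{eq:A2}) to the difference of the two solutions, multiplied by a smooth cutoff that vanishes at the boundary.

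All of these bounds are uniform for the smoothed noise of Sec.~\ref{sec:IVB}. If two noises give the fields $X_1$ and $X_2$, then
\[
(-\nabla^2+\mathcal U)(v_1-v_2)=i(1-\mathcal U)(X_1-X_2).
\]
So $\phi$ and $\G$ converge when the smoothing is removed. This justifies taking the limit of Eq.~(\ref{eq:ibp}) as a distribution in ${\bf x}$.

\section{THE LOWEST EIGENVALUE}
\label{app:B}

The eigenvalues of $H$ are the zeros of the Wronskian $\mathcal W(E,r,\omega)$ of $\Psi_1$ and $\Psi_{-1}$, which is an entire function. Their reality for real $\omega$, and the zeros of the eigenfunctions, have been studied in Ref.~\cite{Shin}. We need complex $\omega$, and give a direct argument.

By Eq.~(\ref{eq:FH}) and (ii), $E$ is Lipschitz continuous in $\omega$, locally uniformly in $r$. It is continuous in $r$ by (i) and Eq.~(\ref{eq:ric}). It therefore extends continuously to $\re\omega=0$. By Hurwitz's theorem the limiting eigenfunction has no zeros for $\re w>0$, and it still obeys Eq.~(\ref{eq:pick}). What follows thus holds for $\re\omega\ge0$.

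The eigenfunction has no zero $w_1$ on the imaginary axis either. At $w=w_1+t$ we would have $p\simeq\lambda/t$, which violates Eq.~(\ref{eq:pick}) for small $t>0$. Equation~(\ref{eq:pick}) now gives $\re p\le0$ on the axis. Also, since $\Psi$ is proportional to both $\Psi_1$ and $\Psi_{-1}$, Eq.~(\ref{eq:asym}) holds in the whole closed half-plane.

Define $\mathcal Lq=\lambda q''/2+pq'$. Suppose that $q$ is holomorphic and nonconstant near a point $w_1$ of the axis, and that $\re q$ has a maximum there relative to the closed half-plane. Varying $w$ along the axis gives $\im q'=0$ and $\re q''\ge0$. Varying it into the half-plane gives $q'\le0$. Equality is excluded, because $(w-w_1)^k$ with $k\ge2$ takes all phases in the half-plane. Hence, at $w_1$,
\begin{equation}
q'<0,\qquad \re\mathcal Lq\ \ge\ q'\,\re p\ \ge\ 0 .
\label{eq:B1}
\end{equation}
We use this observation three times.

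First, let $\tilde E\ne E$ be another eigenvalue, with eigenfunction $\tilde\Psi$. The ratio $f=\tilde\Psi/\Psi$ is holomorphic in the closed half-plane. By Eq.~(\ref{eq:asym}),
\[
f=f_\infty\Bigl[1-\frac{\tilde E-E}{\lambda cw}+O(w^{-2})\Bigr],\qquad f_\infty\ne0 .
\]
The maximum of $|f|$ is attained on the axis or at infinity. In the first case $q=\ln f$ satisfies $\lambda\mathcal Lq+\lambda^2q'^2/2=\tilde E-E$, and Eq.~(\ref{eq:B1}) gives $\re\tilde E>\re E$. In the second case $\re[(\tilde E-E)/w]\ge0$ for all directions in the half-plane, so $\tilde E-E$ is real and positive. Thus $E=E_0$.

Second, we show that $\partial_E\mathcal W\ne0$ at $E_0$. Let $p_\pm=\lambda\Psi_{\pm1}'/\Psi_{\pm1}$. Their difference is proportional to $\mathcal W/\Psi_1\Psi_{-1}$, so $\partial_E\mathcal W=0$ would imply $\partial_Ep_+=\partial_Ep_-$. Define $q$ by $q'=-\partial_Ep_\pm$. Equation~(\ref{eq:ric}) gives $\mathcal Lq=-1$. Equation~(\ref{eq:asym}) gives $q=q_\infty+1/cw+O(w^{-2})$ throughout the closed half-plane. Then $\re q$ exceeds $\re q_\infty$ for large real $w$, so its maximum lies at a finite point of the axis. This contradicts Eq.~(\ref{eq:B1}). By the implicit function theorem, $E_0$ is analytic near every point with real $r$ and $\re\omega\ge0$.

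Third, let $\re\omega=0$, so that $V$ is real on the axis. At $w=i\psi$ the imaginary part of Eq.~(\ref{eq:ric}) reads
\begin{equation}
-\lambda\,\partial_\psi\re p+2\,\re p\ \im p=2\,\im E .
\end{equation}
A zero of $\re p$ would be a maximum, and would imply $\im E=0$. The equation would then be linear and homogeneous in $\re p$, giving $\re p\equiv0$, contrary to Eq.~(\ref{eq:asym}). So $\re p<0$ on the axis.

Now define $q$ by $q'=dp/d\omega$, with the derivative taken along $E=E_0(\omega)$. Equations~(\ref{eq:ric}) and (\ref{eq:FH}) give $\mathcal Lq=\Phi-w$. Equation~(\ref{eq:asym}) gives $q'=-1/cw+O(w^{-2})$, so $\re q\to-\infty$ at infinity. The maximum of $\re q$ is therefore attained at a point $w_1$ of the axis, where Eq.~(\ref{eq:B1}) yields
\begin{equation}
N=\re\Phi=\re\mathcal Lq(w_1)\ge q'(w_1)\,\re p(w_1)>0 .
\end{equation}

\end{document}
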